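\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Bh}{\B(\HH)}
\newcommand{\Bk}{\B(\KK)}
\newcommand{\Bhk}{\B(\HH,\KK)}
\newcommand{\som}{S_{\omega}}

\begin{document}

\title[Similarity to contractions and the commutator equation]
{Similarity to contractions and the commutator equation: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an upper triangular operator matrix whose diagonal entries are a
coisometry $T$ and a weighted shift $V$. C.~Badea proved that it is similar to
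a contraction exactly when it is power bounded and is a zero-product
perturbation of a matrix quadratically near $T\oplus V$. We give a short,
self-contained proof of this theorem and of its companions for isometries and
for growth conditions. The Foias--Williams theorem, on which they depend, is
proved along the way without dilations or lifting theorems.
\end{abstract}

\maketitle

\section{Introduction}

An operator $C$ on a complex Hilbert space is \emph{similar to a contraction}
when $\|LCL^{-1}\|\le1$ for some invertible $L$ or, equivalently, when $C$ is
contractive for an equivalent Hilbertian norm. (All operators in this paper are
linear and bounded.) Such an operator is \emph{power bounded}:
$\sup_n\|C^n\|<\infty$. The converse fails (Foguel \cite{foguel}), and it fails
even for polynomially bounded operators (Pisier \cite{pisier}). Both
counterexamples belong to the family
\begin{equation}\label{eq:rx}
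R(X)=R(X;T,V)=\begin{bmatrix}T&X\\0&V\end{bmatrix}\in\B(\KK\oplus\HH),
\end{equation}
where $T\in\Bk$, $V\in\Bh$ and $X\in\Bhk$.

With $T$ and $V$ fixed, we call $X$ a \emph{commutator} if the equation
\begin{equation}\label{eq:comm}
X=TZ-ZV
\end{equation}
has a solution $Z\in\Bhk$. The commutators form a linear space. For each of
them $R(X)$ is similar to $R(0)=T\oplus V$, because
\begin{equation}\label{eq:sim}
R(TZ-ZV)=\begin{bmatrix}I&Z\\0&I\end{bmatrix}^{-1}R(0)
\begin{bmatrix}I&Z\\0&I\end{bmatrix}.
\end{equation}
Foias and Williams \cite{fw} found a converse: if $T$ is a coisometry or $V$ is
an isometry, and $R(X)$ is similar to a contraction, then $X$ is a commutator.
The proof of Carlson, Clark, Foias and Williams \cite{ccfw} and the simpler one
of Clark \cite{clark} rest on lifting theorems, and Paulsen \cite{yoneda} gave
a homological proof. See \cite{dds} for recent applications.

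Building on this result, Badea \cite{badea} described the matrices $R(X)$ which
are similar to contractions as perturbations of $R(0)$. His main theorem
\cite[Theorem 5.1]{badea} concerns a coisometry $T$ and a weighted shift $V$ of
any multiplicity. In his proof, necessity comes from the Foias--Williams
theorem. Sufficiency comes from a new Hilbertian norm, defined by an infimum
over decompositions, and from a perturbation theorem which uses Paulsen's
similarity criterion \cite{paulsen} and an estimate of the Dirichlet kernel.

Our purpose is to prove Badea's theorem (Theorem \ref{thm:main} below) without
any of these tools. The only facts we take for granted are the existence of
square roots of positive operators and of a Banach limit. For necessity, we
solve the recursion $TZ_{n+1}=X+Z_nV$ one step at a time, preserving a single
inequality, and then average. For sufficiency, we observe that each of the two
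parts of the perturbation is a commutator, with an explicit $Z$. The same
lemmas give the other characterizations in \cite{badea}, namely Theorems 2.4,
5.2 and 5.4 there. They are our Theorems \ref{thm:gr} and \ref{thm:iso}; for the
latter we also use the Wold decomposition.

Several ingredients are borrowed. The step from $Z_n$ to $Z_{n+1}$ is a case of
Parrott's completion theorem \cite{parrott}, which we prove on the spot by
Douglas' factorization argument \cite{douglas}. Iterating such completions is a
classical route to commutant lifting, and Treil and Volberg \cite{tv} obtained
liftings by a fixed point argument. Banach limits are applied to
\eqref{eq:comm} in \cite{bp,badea}. What we have not seen elsewhere is the use
of completion and averaging on the original space $\KK\oplus\HH$, which makes a
dilation unnecessary. The closest earlier work on sufficiency is that of Apostol
\cite{apostol}, who studied \eqref{eq:comm} for $T$ right invertible and $V$ an
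unweighted shift. Proposition \ref{prop:near} is his result with weights added.
The lack of such a weighted version is the reason given in
\cite[Remark 5.3]{badea} for constructing a new norm.

Section 2 contains the proof of the Foias--Williams theorem. Zero-product
perturbations and growth conditions are treated in Section 3, and quadratic
nearness in Section 4. The main theorem and its variant for isometries follow
in Section 5.

\section{Bounded recursions and the commutator equation}

To solve \eqref{eq:comm}, it is enough to solve it with a shift of index.

\begin{lem}[averaging]\label{lem:av}
Let $(Z_n)_{n\ge0}$ be a bounded sequence in $\Bhk$. If $X=TZ_{n+1}-Z_nV$ for
all $n$, or if $X=TZ_n-Z_{n+1}V$ for all $n$, then $X$ is a commutator.
\end{lem}

\begin{proof}
Let $\LL$ be a Banach limit, i.e.\ a shift invariant bounded linear functional
on $\ell^\infty$ with $\LL(1,1,\dots)=1$. Define $Z\in\Bhk$ by
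$\langle Zh,k\rangle=\LL(\langle Z_nh,k\rangle)$. Then
\[
\langle(TZ-ZV)h,k\rangle
=\LL(\langle TZ_nh,k\rangle)-\LL(\langle Z_nVh,k\rangle).
\]
We may replace $Z_n$ by $Z_{n+1}$ in either term on the right, so the right
side equals $\langle Xh,k\rangle$.
\end{proof}

\begin{thm}[Foias--Williams]\label{thm:fw}
Suppose that $T$ is a coisometry or that $V$ is an isometry. If $R(X)$ is
similar to a contraction, then $X$ is a commutator.
\end{thm}

\begin{proof}
Assume first that $TT^*=I$. Let $|\cdot|$ be an equivalent Hilbertian norm on
$\KK\oplus\HH$ for which $R(X)$ is a contraction, scaled so that
$|\cdot|\ge\|\cdot\|$. Say that $Z\in\Bhk$ is \emph{dominated} if
\[
\|k+Zh\|\le|(k,h)|\qquad(k\in\KK,\ h\in\HH).
\]
The zero operator is dominated, and taking $k=0$ shows that the dominated
operators form a bounded set. By induction and Lemma \ref{lem:av}, it suffices
to find, for each dominated $Z$, a dominated $Z'$ with $TZ'=X+ZV$.

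Put $Y=X+ZV$. Domination of $Z$ at the vector $R(X)(k,h)=(Tk+Xh,Vh)$ gives
$\|Tk+Yh\|\le|R(X)(k,h)|\le|(k,h)|$. Taking a square root, we get a positive
operator $\Delta$ on $\KK\oplus\HH$ such that
\begin{equation}\label{eq:delta}
\|\Delta(k,h)\|^2=|(k,h)|^2-\|Tk+Yh\|^2 .
\end{equation}
Since $I-T^*T$ is the orthogonal projection onto $\ker T$,
\[
\|\Delta(k,0)\|^2\ge\|k\|^2-\|Tk\|^2=\|(I-T^*T)k\|^2 .
\]
Thus $\Delta(k,0)\mapsto(I-T^*T)k$ is a well defined contractive linear map.
Extend it by continuity, and by zero on the orthogonal complement of its
domain, to a contraction $\Gamma:\KK\oplus\HH\to\ker T$. Set
\[
Z'h=T^*Yh+\Gamma\Delta(0,h).
\]
Then $TZ'=Y$ and
\[
k+Z'h=T^*(Tk+Yh)+\Gamma\Delta(k,h).
\]
The two terms on the right are orthogonal, since the second lies in $\ker T$.
By \eqref{eq:delta},
\[
\|k+Z'h\|^2\le\|Tk+Yh\|^2+\|\Delta(k,h)\|^2=|(k,h)|^2 ,
\]
so $Z'$ is dominated.

Assume now that $V$ is an isometry. After the two summands are exchanged,
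$R(X)^*$ becomes $R(X^*;V^*,T^*)$. The first case gives $X^*=V^*W-WT^*$ for
some $W$, and $Z=-W^*$ solves \eqref{eq:comm}.
\end{proof}

\section{Zero-product perturbations and growth conditions}

\begin{dfn}[\cite{badea}]
If $EC=0$, then $C+E$ is called a \emph{zero-product perturbation} of $C$ by
$E$.
\end{dfn}

For the matrices \eqref{eq:rx} this notion is very simple. Write $X=A+F$ and
$E=R(X)-R(A)$. Then
\[
E=\begin{bmatrix}0&F\\0&0\end{bmatrix},\qquad E^2=0,\qquad
ER(A)=\begin{bmatrix}0&FV\\0&0\end{bmatrix}.
\]
Hence \emph{$R(X)$ is a zero-product perturbation of $R(A)$ if and only if
$FV=0$}. The perturbation is automatically nilpotent of order two, by which we
mean that $E^2=0$.

Both identities in the next lemma have counterparts in the proofs of
\cite[Theorems 2.4 and 5.1]{badea}.

\begin{lem}\label{lem:zp}
{\rm(a)} Every commutator can be written as $A+F$, where $FV=0$ and $A=TD-DV$
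for an operator $D$ vanishing on $\ker V^*$.

{\rm(b)} If $T$ is right invertible and $FV=0$, then $F$ is a commutator.
\end{lem}

\begin{proof}
(a) Let $P$ be the orthogonal projection onto $\ker V^*$, so that $PV=0$. Given
$TZ-ZV$, take $D=Z(I-P)$ and $F=TZP$.

(b) If $TT'=I$, then $F=T(T'F)-(T'F)V$.
\end{proof}

We can already derive \cite[Theorem 2.4]{badea}. It will not be needed in
Sections 4 and 5.

\begin{thm}[growth conditions]\label{thm:gr}
{\rm(a)} For a right invertible contraction $T$ and an isometry $V$, the matrix
$R(X)$ is similar to a contraction if and only if $X=A+F$ with
\[
FV=0\quad\text{and}\quad
\sup_n\Big\|\sum_{j=0}^nT^jAV^{*(j+1)}\Big\|<\infty .
\]

{\rm(b)} For a coisometry $T$ and a left invertible contraction $V$, the matrix
$R(X)$ is similar to a contraction if and only if $X=A+F$ with
\[
TF=0\quad\text{and}\quad
\sup_n\Big\|\sum_{j=0}^nT^{*(j+1)}AV^j\Big\|<\infty .
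\]
\end{thm}

\begin{proof}
(a) If $R(X)$ is similar to a contraction, take $A$, $F$ and $D$ from Theorem
\ref{thm:fw} and Lemma \ref{lem:zp}(a). As $D=DVV^*$, the sum telescopes to
$T^{n+1}DV^{*(n+1)}-D$, which is bounded in $n$.

Conversely, the bounded sequence $Z_n=-\sum_{0\le j<n}T^jAV^{*(j+1)}$ satisfies
$A=TZ_n-Z_{n+1}V$. So $A$ is a commutator by Lemma \ref{lem:av}, and $F$ is one
by Lemma \ref{lem:zp}(b). By \eqref{eq:sim}, $R(X)$ is similar to the
contraction $T\oplus V$.

(b) Apply (a) to $R(X^*;V^*,T^*)$ and take adjoints.
\end{proof}

\section{Quadratic nearness and weighted shifts}

\begin{dfn}[\cite{badea}]
Let $\beta(n)>0$ for $n\ge0$. Operators $B$ and $C$ on the same Hilbert space
are \emph{$\beta$-quadratically near modulo} a subspace $\EE$ if there is a
constant $s$ such that
\[
\Big\|\sum_{n=0}^N\frac{(B^n-C^n)x_n}{\beta(n)}\Big\|^2
\le s^2\sum_{n=0}^N\|x_n\|^2
\]
for all $N$ and all $x_0,\dots,x_N\in\EE$. The prefix $\beta$ is omitted when
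$\beta\equiv1$.
\end{dfn}

We regard subspaces of $\HH$ as subspaces of $\KK\oplus\HH$. For $A\in\Bhk$,
let $A_n$ denote the upper right entry of $R(A)^n$. Then
$(R(A)^n-R(0)^n)(0,x)=(A_nx,0)$ for $x\in\HH$, and
\begin{equation}\label{eq:rec}
A_0=0,\qquad A_{n+1}=TA_n+AV^n .
\end{equation}

Let $\EE$ be a Hilbert space and let $(\omega_n)_{n\ge0}$ be a bounded sequence
of strictly positive numbers. The \emph{weighted shift} $\som$ acts on
$\ell^2(\EE)$ by
\[
\som(x_0,x_1,\dots)=(0,\omega_0x_0,\omega_1x_1,\dots).
\]
Put $\beta(0)=1$ and $\beta(n)=\omega_0\cdots\omega_{n-1}$. We identify $\EE$
with $\ker\som^*$, the sequences supported at the index $0$. For $x\in\EE$, the
sequence $\som^nx/\beta(n)$ has $x$ at the index $n$ and zeros elsewhere.

\begin{prop}[Apostol's criterion with weights]\label{prop:near}
Let $V=\som$ and let $T$ be arbitrary. Then $R(A)$ is $\beta$-quadratically
near $R(0)$ modulo $\EE$ if and only if $A=TD-DV$ for an operator $D$ vanishing
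on $\EE$.
\end{prop}

\begin{proof}
Nearness says that the map $(x_n)\mapsto-\sum_nA_nx_n/\beta(n)$ is bounded on
the finitely supported sequences in $\ell^2(\EE)$. In other words, it says that
there is a bounded operator $D:\ell^2(\EE)\to\KK$ with
\begin{equation}\label{eq:D}
DV^nx=-A_nx\qquad(x\in\EE,\ n\ge0).
\end{equation}
Such a $D$ vanishes on $\EE$, and \eqref{eq:rec} gives
\[
(TD-DV)V^nx=(A_{n+1}-TA_n)x=AV^nx .
\]
The vectors $V^nx$ span a dense subspace, so $A=TD-DV$. Conversely, if
$A=TD-DV$, then $A_n=T^nD-DV^n$ by \eqref{eq:rec}. This yields \eqref{eq:D}
when $D$ vanishes on $\EE$.
\end{proof}

We also need the following known fact \cite{shields}, whose proof we include.

\begin{lem}\label{lem:sh}
If $\som$ is power bounded, it is similar to a contraction.
\end{lem}

\begin{proof}
We may assume $\EE\ne\{0\}$. Let $M=\sup_n\|\som^n\|$. Since
$\|\som^nx\|=\beta(n)\|x\|$ on $\EE$, we have $\beta(m)\le M\beta(n)$ for
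$m\ge n$. Thus $\gamma(n)=\sup_{m\ge n}\beta(m)$ is nonincreasing and
$\beta\le\gamma\le M\beta$. The diagonal operator $\Lambda$ with entries
$\gamma(n)/\beta(n)$ is therefore bounded and invertible, and
$\Lambda\som\Lambda^{-1}$ is the shift with weights
$\gamma(n+1)/\gamma(n)\le1$.
\end{proof}

\section{Perturbations of $R(0)$}

The equivalence of (i) and (ii) below is \cite[Theorem 5.1]{badea}.

\begin{thm}[weighted shifts]\label{thm:main}
Let $T\in\Bk$ be a coisometry, let $V=\som$ act on $\ell^2(\EE)$, and let
$X\in\B(\ell^2(\EE),\KK)$. The following are equivalent.
\begin{itemize}
\item[(i)] $R(X)$ is similar to a contraction.
\item[(ii)] $R(X)$ is power bounded and is a zero-product perturbation, by a
nilpotent of order two, of some $R(A)$ that is $\beta$-quadratically near
$R(0)$ modulo $\EE$.
\item[(iii)] $\som$ is power bounded and $X$ is a commutator.
\end{itemize}
\end{thm}

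\begin{proof}
(i)$\Rightarrow$(ii). Power boundedness is clear. By Theorem \ref{thm:fw} and
Lemma \ref{lem:zp}(a), $X=A+F$, where $FV=0$ and $A=TD-DV$ with $D$ vanishing
on $\EE$. The first condition makes $R(X)$ a zero-product perturbation of
$R(A)$. The second gives the nearness, by Proposition \ref{prop:near}.

(ii)$\Rightarrow$(iii). The shift is power bounded because $\som^n$ is an entry
of $R(X)^n$. The operator $A$ is a commutator by Proposition \ref{prop:near}.
Since $(X-A)V=0$ and $TT^*=I$, so is $X-A$, by Lemma \ref{lem:zp}(b).

(iii)$\Rightarrow$(i). By \eqref{eq:sim}, $R(X)$ is similar to $T\oplus\som$.
Now apply Lemma \ref{lem:sh}.
\end{proof}

The next statement combines \cite[Theorems 5.2 and 5.4]{badea}.

\begin{thm}[isometries]\label{thm:iso}
Let $T\in\Bk$ be a right invertible contraction, $V\in\Bh$ an isometry and
$X\in\Bhk$. Then $R(X)$ is similar to a contraction if and only if both of the
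following hold.
\begin{itemize}
\item[(a)] $R(X)$ is power bounded.
\item[(b)] $R(X)$ is a zero-product perturbation, by a nilpotent, of some
$R(A)$ that is quadratically near $R(0)$ modulo $\ker V^*$.
\end{itemize}
When $V$ is a pure isometry, condition {\rm(a)} can be omitted.
\end{thm}

\begin{proof}
The Wold decomposition gives reducing subspaces $\HH=\HH_s\oplus\HH_u$ such
that $U=V|\HH_u$ is unitary and $V|\HH_s$ is, up to unitary equivalence, the
shift with weights $1$ on $\ell^2(\ker V^*)$. By \eqref{eq:rec}, the nearness
in (b) involves only $A|\HH_s$. Proposition \ref{prop:near} therefore shows
that it holds if and only if $A=TD-DV$ on $\HH_s$ for some $D$ vanishing on
$\ker V^*$.

If $R(X)$ is similar to a contraction, then (a) is clear, and (b) follows from
Theorem \ref{thm:fw} and Lemma \ref{lem:zp}(a).

For the converse it suffices, by \eqref{eq:sim}, to solve \eqref{eq:comm} on
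$\HH_s$ and on $\HH_u$ separately. On $\HH_s$, condition (b) and Lemma
\ref{lem:zp}(b) show that $A$ and $X-A$ are commutators. On $\HH_u$, put
$Z_n=-X_nU^{-n}$, where $X_n$ is the upper right entry of $R(X)^n$. This
sequence is bounded by (a), and \eqref{eq:rec} gives $X|\HH_u=TZ_n-Z_{n+1}U$.
So Lemma \ref{lem:av} applies. Condition (a) was used only on $\HH_u$, which is
zero when $V$ is pure.
\end{proof}

\section{Concluding remark}

The one-sided invertibility assumptions in Theorems \ref{thm:gr} and
\ref{thm:iso} can be removed. They entered only through Lemma \ref{lem:zp}(b),
so it is enough to prove the following.

\begin{prop}
If $T$ is a contraction, $V$ is an isometry and $FV=0$, then $F$ is a
commutator.
\end{prop}

\begin{proof}
Let $Q=(I-TT^*)^{1/2}$ and $P=I-VV^*$, so that $F=FP$. Write $F=TT^*F+Q^2F$.
The first term equals $T(T^*F)-(T^*F)V$. For the second, consider
\[
Z_n=-\sum_{0\le j<n}(T^jQ)\,(QF)\,(PV^{*(j+1)}).
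\]
By telescoping, $\sum_{j<n}T^jQ^2T^{*j}\le I$ and
$\sum_{j<n}V^{j+1}PV^{*(j+1)}\le I$. Hence the row with entries $T^jQ$ and the
column with entries $PV^{*(j+1)}$ are contractions, and $\|Z_n\|\le\|F\|$.
Since $Q^2F=TZ_n-Z_{n+1}V$, Lemma \ref{lem:av} finishes the proof.
\end{proof}

\end{document}
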